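\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newtheorem{exa}[prop]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\codim}{codim}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\AC}{\mathcal{A}}
\newcommand{\XC}{\mathcal{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bE}{\mathbf{E}}

\begin{document}

\title{Descent algebras mapping onto the character ring of a finite Coxeter group}
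\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Throughout, $(W,S)$ is a finite Coxeter system. Given $I\subset S$, we write $W_I$ for the subgroup generated by $I$, and $x_I\in\Z W$ for the sum of the shortest elements of the cosets $wW_I$. Solomon \cite{So} proved that the $x_I$ span a subring $\Sigma(W)$ of $\Z W$, and that $x_I\mapsto\Ind_{W_I}^W1$ defines a morphism of rings $\theta:\Sigma(W)\to\Z\Irr W$ with nilpotent kernel. Outside type $A$, this morphism misses some characters. Bonnaf\'e and Hohlweg \cite{BH} removed this defect in type $B$: they extended $\theta$ to the Mantaci--Reutenauer algebra \cite{MR} so that it becomes onto and keeps a nilpotent kernel. They raised the problem of doing the same for every $W$, and reported that their method fails in types $D_4$ and $F_4$.

We show that this problem has a solution for every $W$ once some denominators are allowed, and that in general it has none without them. Let $k$ be a subring of $\C$. A \emph{full descent algebra} of $W$ over $k$ is a $k$-subalgebra $\Sigma'$ of $kW$ containing $\Sigma(W)$, together with a surjective morphism of $k$-algebras $\theta':\Sigma'\to k\Irr W$ which extends $\theta$ and has nilpotent kernel. Then $\C\Ker\theta'$ is the radical of $\C\Sigma'$. Let $\tau(a)$ be the coefficient of $1$ in $a\in\C W$. We call $\Sigma'$ \emph{isometric} if $\tau(ab)=\langle\theta'(a),\theta'(b)\rangle$ for all $a,b\in\Sigma'$, as is the case in \cite{BH}.

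\bigskip

\noindent{\bf Theorem.} {\it Assume that $W$ is irreducible.
\begin{itemize}
\item[(a)] $W$ has an isometric full descent algebra over the following ring $k$:
\[
\begin{array}{|l|c|}
\hline
\text{\rm type of }W & k\\
\hline
A_n,\quad B_n,\quad I_2(m)\ (m\text{ \rm odd}) & \Z\\
D_n,\quad I_2(m)\ (m\text{ \rm even}) & \Z[1/2]\\
E_6,\quad E_7,\quad E_8,\quad F_4 & \Z[1/|W|]\\
H_3,\quad H_4 & \Z[\sqrt5,1/30]\\
\hline
\end{array}
\]
\item[(b)] $W$ has no full descent algebra over $\Z$ in types $D_n$ ($n\ge4$), $E_8$, $F_4$ and $H_4$, nor in type $I_2(m)$ when $m$ is even and not a power of $2$.
\end{itemize}}

\bigskip

Types $A$ and $B$ in (a) are the theorems of Solomon and of Bonnaf\'e and Hohlweg. Part (a) is proved in \S\ref{main} and part (b) in \S\ref{obstructions}. Extending scalars and taking tensor products, we obtain a full descent algebra over $\R$ for every finite Coxeter group, over $\Q$ for every Weyl group, and over $\Z[1/2]$ for every product of classical Weyl groups. By (b), the ring $\Z[1/2]$ cannot be replaced by $\Z$ for any $D_n$ with $n\ge4$.

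To our knowledge, no irreducible Coxeter group outside types $A$ and $B$ had been treated. Baumann and Hohlweg \cite{BaH} extended the theorem of \cite{BH} in another direction, to wreath products $G\wr\SG_n$ with $G$ abelian. Further subalgebras containing $\Sigma(W)$ were found in \cite{BH2} for $F_4$ and for dihedral groups, but without a morphism onto the character ring. In particular, the map announced for $G_2$ in the 2004 preprint of \cite{BH} is shown in \cite{BH2} not to be multiplicative. Part (b) says that in types $D_4$, $F_4$ and $G_2$ no other choice of subalgebra could have worked over $\Z$.

Our algebras are defined by flags of left ideals, with one step of dimension $|C|$ for each conjugacy class $C$. The search for such flags leads to a conjecture of Lehrer and Solomon \cite{LS} on the cohomology of the complement of a reflection arrangement. This conjecture is known in type $A$ \cite{LS} and for dihedral groups \cite{DPR}. It was verified by computer in rank at most $8$ by Bishop, Douglass, Pfeiffer and R\"ohrle \cite{BDPR}, who also proposed formulas for types $B$ and $D$ in all ranks. We settle types $B$ and $D$, with linear characters modelled on theirs (Theorem \ref{induced}). Hence \emph{the Lehrer--Solomon conjecture holds for all finite Coxeter groups} (Corollary \ref{LS}). Related decompositions in type $B$ are due to N.~Bergeron \cite{Be}, to Douglass \cite{Do}, and to Douglass and Tomlin \cite{DT}. The last one answers a question of Bonnaf\'e, and differs from the decomposition needed here already for $B_2$ (see \cite[\S3.2]{BDPR}).

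The final section treats the dihedral groups by explicit formulas.

\bigskip

\noindent{\it Remark.} For the six groups in the last two rows of the table, part (a) and Corollary \ref{LS} rest on the computations of \cite{BDPR}, and we do not claim that the ring $k$ is optimal. Nothing else depends on a computer. Our algebras depend on choices, and we give no basis for them comparable to that of \cite{BH}. Existence over $\Z$ is not decided here for $E_6$, $E_7$, $H_3$ and $I_2(2^j)$ with $j\ge3$.

\section{Some filtrations of the group algebra}

The material of \S\ref{chambers} and \S\ref{shapes} is essentially known from work of Bidigare, Brown, Saliola, and Aguiar and Mahajan; see \cite{Bi,AM} and the references in the latter. We give the proofs because we need them over rings.

\subsection{Chambers and flats}\label{chambers}
Let $\AC$ be a finite set of linear hyperplanes in a Euclidean space $V$. A \emph{flat} is an intersection of members of $\AC$; we include $V$ itself. Let $P$ be the free $k$-module on the chambers of $\AC$. For a flat $X$, let $\AC_X$ be the set of members of $\AC$ containing $X$, and let $P(X)$ be the free $k$-module on the chambers of $\AC_X$. If $X\subset Y$, inclusion of chambers defines linear maps $P\to P(Y)$ and $P(X)\to P(Y)$, both denoted by $\rho_Y$. Put
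\[
L(X)=\{z\in P(X)\mid \rho_Y(z)=0\text{ for every flat }Y\supsetneq X\}.
\]
All modules of this section are obtained from those over $\Z$ by extension of scalars.

Let $\gamma\in V$ and let $c$ be a chamber of $\AC$ or of $\AC_X$. We denote by $\gamma\cdot c$ the chamber lying on the side of $\gamma$ for the hyperplanes which do not contain $\gamma$, and on the side of $c$ for the others. The resulting linear operators commute with the maps $\rho_Y$. On $P(X)$, the operator of $\gamma$ factors through $\rho_Y$, where $Y$ is the smallest flat containing $X$ and $\gamma$. So, for $z\in L(X)$,
\begin{equation}\label{action}
\gamma\cdot z=z\ \text{ if }\gamma\in X,\qquad \gamma\cdot z=0\ \text{ otherwise.}
\end{equation}

A set $\XC$ of flats is \emph{closed} if every flat contained in a member of $\XC$ belongs to $\XC$. We then put $P_\XC=\bigcap_{Y\notin\XC}\Ker\rho_Y\subset P$. This submodule is stable under all $\gamma\in V$. It is $0$ when $\XC$ is empty, and $P$ when $\XC$ contains all flats.

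\begin{lem}\label{layers}
\begin{itemize}
\item[(a)] Let $X$ be a flat and let $\gamma\in X$ lie on no hyperplane of $\AC\setminus\AC_X$. Let $\iota_\gamma:P(X)\to P$ send $c$ to the chamber of $\AC$ contained in $c$ whose closure contains $\gamma$. If $z\in L(X)$, then $\rho_X\iota_\gamma(z)=z$, and $\rho_Y\iota_\gamma(z)=0$ for every flat $Y\not\subset X$.
\item[(b)] Let $\XC'\subset\XC$ be closed, and assume that no member of $\XC\setminus\XC'$ contains another. Then the maps $\rho_X$ induce an isomorphism
$P_\XC/P_{\XC'}\simeq\bigoplus_{X\in\XC\setminus\XC'}L(X)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The first equality is clear. The position of $\iota_\gamma(c)$ relative to a hyperplane outside $\AC_X$ does not depend on $c$. So $\rho_Y\iota_\gamma$ factors through $\rho_{Y'}$, where $Y'\supsetneq X$ is the smallest flat containing $X$ and $Y$.

(b) If $X\in\XC\setminus\XC'$, no flat strictly containing $X$ is in $\XC$. Hence $\rho_X(P_\XC)\subset L(X)$. The kernel of the map is $P_{\XC'}$ by definition, and the map is onto by (a).
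\end{proof}

\subsection{Shapes}\label{shapes}
Now let $\AC$ be the reflection arrangement of $W$. We identify $P$ with the left module $kW$ by means of the fundamental chamber $c_0$, so that the $kW$-endomorphisms of $P$ are the right multiplications. Let $\gamma_I$ be a point of $\overline{c_0}$ with stabilizer $W_I$. If $w$ is shortest in $wW_I$, then $(w\gamma_I)\cdot c_0=wc_0$. Therefore right multiplication by $x_I$ is the sum of the operators of the points of $W\gamma_I$.

A \emph{shape} is a $W$-orbit of flats. The shape of $w\in W$, or of its class, is the orbit of the fixed space $V^w$. A total order on the shapes is \emph{admissible} if the union of each initial segment is closed; for instance, one may order by increasing dimension. By Lemma \ref{layers}, an admissible order gives a filtration of $kW$ by left ideals, whose layers are the modules
\[
L_\lambda=\bigoplus_{X\in\lambda}L(X).
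\]
By \eqref{action}, for $w$ of shape $\lambda$,
\begin{equation}\label{solomon}
x_I\text{ acts on the layer }L_\lambda\text{ by the scalar }|W\gamma_I\cap V^w|=\theta(x_I)(w).
\end{equation}
The characteristic function of the set of elements of shape $\lambda$ is the image under $\theta$ of an idempotent $E_\lambda\in\Q\Sigma(W)$ \cite{BBHT}. By \eqref{solomon}, $L_\lambda\simeq\C WE_\lambda$ when $k=\C$. So \cite[Theorem 1]{BDPR}, together with the formula displayed after it, gives the following.

\begin{thm}[Bishop--Douglass--Pfeiffer--R\"ohrle]\label{rank8}
If $W$ has rank at most $8$, there are linear characters $\varphi_w$ of the centralizers $C_W(w)$ such that each $L_\lambda$ has character $\sum_w\Ind_{C_W(w)}^W\varphi_w$. Here $w$ runs over representatives of the classes of shape $\lambda$.
\end{thm}

\subsection{Flags}
A \emph{flag} of $W$ consists of a numbering $C_1,\dots,C_r$ of the conjugacy classes and a chain of left ideals $0=M_0\subset\dots\subset M_r=\C W$ such that:
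\begin{itemize}
\item[(1)] $\dim M_i/M_{i-1}=|C_i|$ for all $i$;
\item[(2)] the chain refines the filtration given by some admissible order, and the step $M_i/M_{i-1}$ belongs to the layer indexed by the shape of $C_i$.
\end{itemize}
We say that $a\in\C W$ \emph{lifts} a class function $\phi$ if $M_i(a-\phi(C_i))\subset M_{i-1}$ for all $i$. The function $\phi$ is then determined by $a$. Sums and products of lifts are lifts of the sums and products.

\begin{prop}\label{flag}
Fix a flag of $W$.
\begin{itemize}
\item[(a)] Assume that every irreducible character has a lift in $kW$. Then the elements of $kW$ which lift some class function form an isometric full descent algebra over $k$.
\item[(b)] The assumption of (a) holds if $k$ is a Dedekind domain containing $1/|W|$ and the character values of $W$, and the flag is defined over the fraction field of $k$.
\end{itemize}
\end{prop}

\begin{proof}
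(a) These elements form a $k$-algebra $\Sigma'$. Let $\theta'(a)$ be the function lifted by $a$. Then $\theta'$ is a morphism of algebras and $(\Ker\theta')^r=0$. By (2) and \eqref{solomon}, $\Sigma'$ contains $\Sigma(W)$ and $\theta'$ extends $\theta$. By (1), the trace of right multiplication by $a\in\Sigma'$ is
\[
|W|\tau(a)=\sum_i|C_i|\,\theta'(a)(C_i).
\]
The characters of $W$ are real, so this gives $\tau(ab)=\langle\theta'(a),\theta'(b)\rangle$. Taking for $b$ a lift of $\chi\in\Irr W$, we get $\langle\theta'(a),\chi\rangle\in k$. So the image of $\theta'$ is exactly $k\Irr W$.

(b) The quotients $(M_i\cap kW)/(M_{i-1}\cap kW)$ are finitely generated and torsion-free, hence projective over $k$. They are projective over $kW$ because $|W|$ is invertible. So the filtration of $kW$ splits. The corresponding projections are right multiplications, and they lift the characteristic functions of the classes.
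\end{proof}

\section{Induced characters in types $B$ and $D$}

In this section $k=\C$ and $V=\R^n$. We write $B_n$ for the group of signed permutations and $D_n$ for the subgroup of those with an even number of signs. The group $B_n$ acts on both arrangements.

\subsection{Notation}
An element of $B_n$ has \emph{type} $(\alpha,\beta)$ if the partitions $\alpha$ and $\beta$ list the lengths of its positive and negative cycles. It lies in $D_n$ if and only if the number $\ell(\beta)$ of parts of $\beta$ is even. We denote by $a_r$ and $b_r$ the multiplicities of $r$ in $\alpha$ and $\beta$.

A flat of $B_n$ is described by its \emph{zero set} $Z$, formed by the coordinates which vanish on it, and by a partition of the other coordinates into blocks. Within a block, the coordinates agree up to prescribed signs. The flat has \emph{type} $(m,\alpha)$ if $|Z|=m$ and the sizes of the blocks form $\alpha$. The flats of $D_n$ are those with $m\neq1$. We write $L_m^B$ and $L_m^D$ for the $B_m$-modules $L(0)$ of the two arrangements in $\R^m$, with the convention $L_1^D=0$.

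Take two alphabets $\bx$ and $\by$, and put $u_d=p_d(\by)+p_d(\bx)$ and $v_d=p_d(\by)-p_d(\bx)$. The characteristic of a $B_n$-module with character $\chi$ is
\[
\ch\chi=\frac1{|B_n|}\sum_{w\in B_n}\chi(w)\prod_iu_{\alpha_i}\prod_j(-v_{\beta_j}),
\]
where $(\alpha,\beta)$ is the type of $w$. We use the following standard facts (see \cite[I, Appendix B]{Ma}). The map $\ch$ is injective, and turns induction from $B_a\times B_b$ into multiplication. The irreducible modules have characteristics $s_\kappa(\bx)s_\nu(\by)$. On such a module, the diagonal subgroup $\{\pm1\}^n$ acts through the characters $\epsilon_J=\prod_{i\in J}\epsilon_i$ with $|J|=|\nu|$. Finally, let $M$ be a $B_r$-module with characteristic $F$. Inducing $M^{\otimes a}$ from $B_r\wr\SG_a$ to $B_{ra}$ gives the plethysm $h_a[F]$, or $e_a[F]$ if we first twist by the sign of $\SG_a$. Here $p_j[F]$ is obtained by multiplying all indices of the $u_d$ and $v_d$ by $j$.

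\subsection{Linear characters of centralizers}
Write $Z_r$ for a cyclic group of order $r$. If $w$ has type $(\alpha,\beta)$, then
\[
C_{B_n}(w)=\prod_r\bigl((Z_r\times\{\pm1\})\wr\SG_{a_r}\bigr)\times\prod_r\bigl(Z_{2r}\wr\SG_{b_r}\bigr),
\]
where $Z_r$ is generated by a positive $r$-cycle and $Z_{2r}$ by a negative one. Let $\eta_r$ be a linear character of $Z_r\times\{\pm1\}$ which is faithful on $Z_r$ and sends $-1$ to $(-1)^{r-1}$. Let $\xi_r^D$ and $\xi_r^B$ be the characters of $Z_{2r}$ sending the negative cycle to $-e^{i\pi/r}$ and to $e^{i\pi/r'}$ respectively, where $r'$ is the odd part of $r$.

In type $B$, we define $\varphi_w$ as the linear character of $C_{B_n}(w)$ given by $\eta_r$ and $\xi_r^B$ on the base factors, by the trivial character on each $\SG_{a_r}$, and by the sign on each $\SG_{b_r}$. In type $D$, we use $\xi_r^D$ in place of $\xi^B_r$.

\begin{lem}\label{cyclic}
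Let $\mu$ be the M\"obius function. Induced to $B_r$, both $\eta_r$ and $\xi_r^D$ have characteristic
\[
f_r=\frac1{2r}\sum_{d\mid r,\ d\text{ odd}}\mu(d)\bigl(u_d^{r/d}-v_d^{r/d}\bigr),
\]
and $\xi_r^B$ has characteristic
\[
g_r=\frac1{2r}\sum_{d\mid r,\ d\text{ odd}}\mu(d)\Bigl(u_d^{r/d}+\sum_{b\ge0,\ 2^b\mid r}2^b\,v_{2^bd}^{\,r/(2^bd)}\Bigr).
\]
\end{lem}

\begin{proof}
An element $w$ of order $d$ in $Z_r$ has $r/d$ positive cycles of length $d$. The same is true of $-w$ if $d$ is even, whereas these cycles become negative if $d$ is odd. For even $d$, the number $r$ is even, so the contributions of $w$ and $-w$ cancel. For odd $d$, we have $(-1)^{r-1}=-(-1)^{r/d}$. This gives $f_r$.

In $Z_{2r}$, an element of odd order $d$ has $r/d$ positive cycles of length $d$. Both $\xi_r^B$ and $\xi_r^D$ sum to $\mu(d)$ over these elements. An element of order $2e$ has $r/e$ negative cycles of length $e$. Write $e=2^bd$ with $d$ odd. Over the elements of order $2e$, the character $\xi_r^D$ sums to $(-1)^{r/e}\mu(2e)$, and $\xi_r^B$ sums to $(-1)^{r/e}2^b\mu(d)$. The formulas follow.
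\end{proof}

\begin{rem}\label{parity}
Each monomial of $p_j[f_r]$ has an odd number of factors in $\bx$, all of the form $p_{jd}(\bx)$ with $d$ odd. This has two consequences.
\begin{itemize}
\item[(a)] The involution $\omega:p_d(\bx)\mapsto(-1)^{d-1}p_d(\bx)$, which fixes the $p_d(\by)$, multiplies $p_j[f_r]$ by $(-1)^{j-1}$. So it sends $h_a[f_r]$ to $e_a[f_r]$.
\item[(b)] In $h_a[f_r]$ and $e_a[f_r]$, every term has a degree in $\bx$ which is at least $a$ and congruent to $a$ modulo $2$.
\end{itemize}
\end{rem}

Put $f=\sum_r f_r$, $g=\sum_r g_r$, $\bH=\sum_{a\ge0} h_a$ and $\bE=\sum_{a\ge0} e_a$. Identities close to the next ones, for symmetric groups, can be found in \cite{Su} and \cite{AHR}.

\begin{lem}\label{identities}
We have $\displaystyle\bH[f]\,\bE[f]=\frac{1-v_1}{1-u_1}$ and $\displaystyle\bH[f]\,\bE[g]=\frac1{1-u_1}$.
\end{lem}

\begin{proof}
Put $\Lambda(z)=-\log(1-z)$. Then
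\[
f=\sum_{d\text{ odd}}\frac{\mu(d)}{2d}\bigl(\Lambda(u_d)-\Lambda(v_d)\bigr),\qquad
g-f=\sum_{d\text{ odd}}\frac{\mu(d)}{2d}\Bigl(\Lambda(v_d)+\sum_{b\ge0}\Lambda(v_{2^bd})\Bigr).
\]
Since $\log\bH=\sum_j p_j/j$ and $\log\bE=\sum_j(-1)^{j-1}p_j/j$, we get
\[
\log(\bH[f]\,\bE[f])=\sum_{j,d\text{ odd}}\frac{\mu(d)}{jd}\bigl(\Lambda(u_{jd})-\Lambda(v_{jd})\bigr)=\Lambda(u_1)-\Lambda(v_1).
\]
This is the first identity. Now put $\Lambda_i=\Lambda(v_{2^i})$. In the same way,
\[
\log\bE\Bigl[\sum_{d\text{ odd}}\frac{\mu(d)}d\Lambda(v_{2^bd})\Bigr]=\Lambda_b-\sum_{i\ge1}2^{-i}\Lambda_{b+i}.
\]
So in $2\log\bE[g-f]$ the coefficient of $\Lambda_0$ is $2$. For $i\ge1$, the coefficient of $\Lambda_i$ is $-2^{-i}+1-(2^{-1}+\dots+2^{-i})=0$. Hence $\bE[g]=\bE[f]/(1-v_1)$, and the second identity follows from the first.
\end{proof}

\subsection{Decomposition of the modules $L(X)$}
We write $N_W(X)$ for the setwise stabilizer of a flat $X$.

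\begin{thm}\label{induced}
Let $W$ be $B_n$ or $D_n$, and let $X$ be a flat of its arrangement.
\begin{itemize}
\item[(a)] We have $\sum_m\ch L_m^B=\bE[g]$ and $\sum_m\ch L_m^D=\sum_{a\text{ even}}e_a[f]$.
\item[(b)] The $N_W(X)$-module $L(X)$ has character $\sum_w\Ind_{C_W(w)}^{N_W(X)}\varphi_w$. Here $w$ runs over representatives of the $N_W(X)$-classes of elements of $W$ with $V^w=X$.
\end{itemize}
In particular, Theorem \ref{rank8} holds in types $B$ and $D$ in every rank.
\end{thm}

\begin{proof}
(a) Consider first the braid arrangement in $\R^r$, with its smallest flat $X_r$. The chambers are words, and $L(X_r)$ is the space of multilinear primitive elements for the unshuffle coproduct. So it is the multilinear part of the free Lie algebra. As an $\SG_r$-module, it is induced from a faithful character of $Z_r$. The element $-1$ acts by reversal of words, that is, by $(-1)^{r-1}$ (see \cite[Chapters 1 and 8]{Re} for these facts). Thus $L(X_r)=\Ind_{Z_r\times\{\pm1\}}^{\SG_r\times\{\pm1\}}\eta_r$.

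Let $X$ have type $(m,\alpha)$, and let $L_m$ stand for $L_m^B$ or $L_m^D$. The arrangement $\AC_X$ is the product of the arrangement of $B_m$ or $D_m$ and of braid arrangements. So
\begin{equation}\label{product}
\begin{aligned}
N_{B_n}(X)&=B_m\times\prod_r(\SG_r\times\{\pm1\})\wr\SG_{a_r},\\
L(X)&=L_m\otimes\bigotimes_rL(X_r)^{\otimes a_r},
\end{aligned}
\end{equation}
where $\SG_{a_r}$ permutes the tensor factors. By Lemma \ref{cyclic}, the sum of the $L(X)$ over all flats of type $(m,\alpha)$ has characteristic
\begin{equation}\label{type}
\ch L_m\cdot\prod_rh_{a_r}[f_r].
\end{equation}
Summing over all types and all $n$, Lemma \ref{layers} gives
\[
\sum_n\ch P=\Bigl(\sum_m\ch L_m\Bigr)\bH[f].
\]
In type $B$, the module $P$ is regular, and the left side is $1/(1-u_1)$. In type $D$, for $n\ge1$, it is induced from the trivial character of the group generated by one sign change. The left side is then
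\[
1+\sum_{n\ge1}\tfrac12(u_1-v_1)u_1^{n-1}=\frac12\Bigl(1+\frac{1-v_1}{1-u_1}\Bigr).
\]
Now (a) follows from Lemma \ref{identities} and from $\bH[f]^{-1}=\sum_a(-1)^ae_a[f]$.

(b) Expand (a) into products $\prod_re_{b_r}[g_r]$ or $\prod_re_{b_r}[f_r]$. By Lemma \ref{cyclic}, $L_m$ has character $\sum_\beta\Ind_{C_{B_m}(w_\beta)}^{B_m}\varphi_{w_\beta}$. Here $w_\beta$ has type $(\emptyset,\beta)$, and $\beta$ runs over the partitions of $m$, with $\ell(\beta)$ even in type $D$. With \eqref{product}, this proves (b) in type $B$. In type $D$, it proves the same formula with normalizers and centralizers taken in $B_n$.

It remains to restrict to $D_n$. If $m=0$ and all parts of $\alpha$ are even, then $N_{B_n}(X)\subset D_n$. Otherwise $C_{B_n}(w)$ contains an element outside $D_n$, namely a negative cycle of $w$ or the element $-1$ of a block of odd size. In both cases $N_{B_n}(X)=N_{D_n}(X)C_{B_n}(w)$. So the classes for the two normalizers agree, and Mackey's formula concludes.
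\end{proof}

\begin{cor}[Lehrer--Solomon conjecture]\label{LS}
Let $W$ be any finite Coxeter group, and let $\mathcal M$ be the complement of its complexified reflection arrangement. There are linear characters $\zeta_w$ of the groups $C_W(w)$ such that each $H^p(\mathcal M,\C)$ has character $\sum_w\Ind_{C_W(w)}^W\zeta_w$. Here $w$ runs over representatives of the classes with $\codim V^w=p$.
\end{cor}

\begin{proof}
The statement is compatible with direct products. By \cite{LS,DPR,BDPR}, we may assume that $W$ is $B_n$ or $D_n$. By \cite{OS}, $H^p(\mathcal M,\C)=\bigoplus_{\codim Y=p}A(Y)$, where $A(Y)$ is the top component of the Orlik--Solomon algebra of $\AC_Y$. Moreover, if $w$ stabilizes $Y$, then $\tr(w,A(Y))=(-1)^{\codim Y}\mu_w(V,Y)$, where $\mu_w$ is the M\"obius function of the poset of $w$-stable flats under reverse inclusion.

By Theorem \ref{induced}, it suffices to prove that $A(X)\simeq L(X)\otimes\det_{V/X}$ as $N_W(X)$-modules. This is known (see \cite{AM}), and here is a short argument. Fix $w\in N_W(X)$. Below, $Y$ and $Y'$ run over the $w$-stable flats containing $X$. Let $n_Y$ be the number of $w$-stable faces of $\AC_X$ which span $Y$, and put $\delta(Y)=(-1)^{\dim Y}\det_Y(w)$. The Hopf trace formula for the compactly supported cohomology of $Y$ reads $\sum_{Y'\subset Y}n_{Y'}\delta(Y')=\delta(Y)$. By M\"obius inversion,
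\[
\tr(w,P(X))=n_V=\sum_Y\tr(w,A(Y))\det\nolimits_{V/Y}(w).
\]
By Lemma \ref{layers}, the left side is also $\sum_Y\tr(w,L(Y))$. We conclude by induction on $\codim X$.
\end{proof}

\section{Full descent algebras}

Theorem \ref{induced} provides flags of $D_n$. An arbitrary one need not allow lifts with coefficients in $\Z[1/2]$, so we now construct one that does. The idea is to obtain the filtration attached to the negative cycles by twisting the one attached to the positive cycles.

In \S\ref{zero}--\S\ref{flagD} we fix $n\ge4$, and $k$ is the ring obtained from $\Z$ by inverting $2$ and all primes greater than $n$. It is a principal ideal domain with finitely many maximal ideals.

\subsection{Filtration by zero sets}\label{zero}
For $j\le n$, let $P_j$ be the module of chambers of the arrangement of $D_j$. It is a $kB_j$-module. It is projective, since for $j\ge1$ the stabilizer of a chamber has order $2$. Let $P_j^m$ be the submodule attached to the closed set of flats with at least $m$ zero coordinates. Put
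\[
Q_j=P_j/P_j^1,\qquad L_j=P_j^j.
\]
Thus $L_j$ is the $k$-form of $L_j^D$. We write $P_Z$, $Q_Z$ and $L_Z$ for these modules when the coordinates are indexed by a set $Z$.

For each $j$, fix a total order on the partitions of $j$ along which the number of parts weakly increases. By Lemma \ref{layers}, $Q_j$ is filtered by $kB_j$-submodules, with $k$-free layers $Q_j(\alpha)$ attached to the flats of type $(0,\alpha)$. By \eqref{type}, $\ch Q_j(\alpha)=\prod_rh_{a_r}[f_r]$.

\begin{lem}\label{tensor}
For $m\le j$, there is an isomorphism of $kB_j$-modules
\[
P_j^m/P_j^{m+1}\simeq\Ind_{B_m\times B_{j-m}}^{B_j}(L_m\otimes Q_{j-m}).
\]
It takes the filtration of the left side by the types $(m,\alpha)$ to the filtration induced by that of $Q_{j-m}$.
\end{lem}

\begin{proof}
This is trivial for $m=0$, and both sides vanish for $m=1$. Let $m\ge2$, and let $Z$ be a set of $m$ coordinates, with complement $Z^c$. Forgetting the hyperplanes which involve both $Z$ and $Z^c$ gives a map
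\[
\pi_Z:P_j\longrightarrow P_Z\otimes P_{Z^c}\longrightarrow P_Z\otimes Q_{Z^c}.
\]
Let $X'$ run over the flats of $D_{Z^c}$ with empty zero set. By definition, the $\rho_{X'}$ embed $Q_{Z^c}$ in $\bigoplus P(X')$. For each flat $Y$ of $D_Z$, the product $Y\times X'$ is a flat of $D_j$, and
\[
\rho_{Y\times X'}=(\rho_Y\otimes\rho_{X'})\circ\pi_Z.\tag{$*$}
\]
If $Y\neq0$, then $Y\times X'$ has fewer than $m$ zero coordinates. So $\pi_Z(P_j^m)\subset L_Z\otimes Q_{Z^c}$. The flats $0\times X'$ are exactly the flats with zero set $Z$. So the map
\[
(\pi_Z)_Z:P_j^m\longrightarrow\bigoplus_{|Z|=m}L_Z\otimes Q_{Z^c}
\]
has kernel $P_j^{m+1}$. It is $B_j$-equivariant.

To see that it is onto, take $z\in L_Z$ and a chamber $c'$ of $D_{Z^c}$. Choose $\gamma'\in c'$ with no zero coordinate. Apply Lemma \ref{layers}(a) to $X=0\times\R^{Z^c}$ and $\gamma=(0,\gamma')$. The element $\iota_\gamma(z)$ lies in $P_j^m$. Its image under $\pi_Z$ is $z\otimes c'$, and it is killed by $\pi_{Z'}$ for $Z'\ne Z$. The assertion on filtrations follows from $(*)$ with $Y=0$.
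\end{proof}

\subsection{Positive and negative cycles}

\begin{lem}\label{positive}
Let $j\le n$.
\begin{itemize}
\item[(a)] For each $\phi\in k\Irr\SG_j$, some $kB_j$-endomorphism of $Q_j$ preserves the filtration and acts on each $Q_j(\alpha)$ by $\phi(\alpha)$.
\item[(b)] The $kB_j$-modules $Q_j$ and $L_j$ are projective.
\end{itemize}
\end{lem}

\begin{proof}
We may assume that $j\ge1$. For a composition $\kappa$ of $j$, let $y_\kappa$ be the sum of the operators of all points of $\R^j$ having $\kappa_i$ coordinates of absolute value $i$, for each $i$. It commutes with $B_j$. By \eqref{action}, it acts on $Q_j(\alpha)$ by the number of these points in a flat of type $(0,\alpha)$, which is
\[
2^{\ell(\alpha)}\,(\Ind_{\SG_\kappa}^{\SG_j}1)(\alpha).
\]
In particular, $y=y_{(j)}$ acts on the layers by powers of $2$. So $y$ is invertible on $Q_j$, and its inverse is a polynomial in $y$ over $k$. The characters $\Ind_{\SG_\kappa}^{\SG_j}1$ span $\Z\Irr\SG_j$. So linear combinations of the $y_\kappa y^{-1}$ give (a).

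The operator of a point $\gamma\in\{\pm1\}^j$ factors through $\rho_Y$, where $Y$ is the smallest flat containing $\gamma$. This flat has empty zero set, so $y$ kills $P_j^1$. Hence $y$ defines a map $Q_j\to P_j$ whose composite with the projection onto $Q_j$ is invertible. Thus $Q_j$ is a direct summand of $P_j$, and is projective. By Lemma \ref{tensor} and induction on $j$, the module $P_j/L_j$ has a filtration with projective layers. So $L_j$ is also a direct summand of $P_j$.
\end{proof}

\begin{lem}\label{negative}
Let $2\le m\le n$. The $kB_m$-module $L_m$ has a filtration with $k$-free layers $L_m(\beta)$, indexed by the partitions $\beta$ of $m$ with $\ell(\beta)$ even, such that:
\begin{itemize}
\item[(a)] $\ch L_m(\beta)=\prod_re_{b_r}[f_r]$;
\item[(b)] for each $\psi\in k\Irr\SG_m$, some $kB_m$-endomorphism of $L_m$ preserves the filtration and acts on each $L_m(\beta)$ by $\psi(\beta)$.
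\end{itemize}
\end{lem}

\begin{proof}
Let $M$ be a $kB_m$-module. Let $M^{(a)}$ be the part of $M$ on which the first $a$ sign changes act by $1$ and the others by $-1$. Since $2$ is invertible, $M^{(a)}$ is a direct summand of the restriction of $M$ to $B_a\times B_{m-a}$. Put
\[
\Omega M=\bigoplus_{a\text{ even}}\Ind_{B_a\times B_{m-a}}^{B_m}(M^{(a)}\otimes\mathrm{sgn}_a),
\]
where $\mathrm{sgn}_a$ is the sign of $\SG_a$, inflated to $B_a\times B_{m-a}$. The functor $\Omega$ is exact and $k$-linear, and it preserves projective modules. On characteristics, it applies the involution $\omega$ and keeps the terms of even degree in $\bx$.

By Remark \ref{parity}, $\Omega Q_m(\beta)$ has characteristic $\prod_re_{b_r}[f_r]$ if $\ell(\beta)$ is even, and is zero otherwise. So, by Lemma \ref{positive}(a), the module $\Omega Q_m$ has a filtration satisfying (a) and (b).

It remains to see that $\Omega Q_m\simeq L_m$. Both are projective, by Lemma \ref{positive}(b). They have the same character, by Theorem \ref{induced}(a). A theorem of Swan \cite[Theorem 32.1]{CR} says that finitely generated projective $\Z_{(p)}G$-modules with the same character are isomorphic, for any finite group $G$. So for each maximal ideal $(p)$ of $k$, there is a $kB_m$-morphism $\Omega Q_m\to L_m$ which is bijective modulo $p$. There are finitely many such $p$. By the Chinese remainder theorem, some linear combination of these morphisms is bijective modulo all of them, and is therefore an isomorphism.
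\end{proof}

\subsection{A flag in type $D$}\label{flagD}

\begin{prop}\label{typeD}
The group $D_n$ has a flag for which every irreducible character has a lift in $\Z[1/2]D_n$.
\end{prop}

\begin{proof}
Order the shapes by decreasing $m$, and then by the chosen order on the partitions $\alpha$. A type $(m,\alpha)$ is a single shape, except when $m=0$ and all parts of $\alpha$ are even. It is then the union of two shapes, which we order arbitrarily. This order is admissible.

A shape with $m=0$ carries a single class $C$, and its layer has rank $|C|$ by Theorem \ref{induced}. For $m\ge2$, the layer of type $(m,\alpha)$ is $\Ind(L_m\otimes Q_{n-m}(\alpha))$ by Lemma \ref{tensor}. We refine it by the filtration of Lemma \ref{negative}, and attach the step $\Ind(L_m(\beta)\otimes Q_{n-m}(\alpha))$ to the elements $w$ of type $(\alpha,\beta)$. This step has the same characteristic as $\Ind_{C_{B_n}(w)}^{B_n}\varphi_w$. So its rank is the size of the $B_n$-class of $w$, which is a single $D_n$-class because $\beta\neq\emptyset$. We have obtained a flag, defined over $\Q$.

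Let $\chi\in\Irr D_n$. For each $m$, we construct a $kD_n$-endomorphism of $P_n^m/P_n^{m+1}$ which preserves the flag and acts on each step by the corresponding value of $\chi$.

\smallskip

\emph{The case $m=0$.} Let $J,J'\subset S$ generate the stabilizers of $(1,1,\dots,1)$ and $(-1,1,\dots,1)$. The operator $y$ of Lemma \ref{positive} is right multiplication by $x_J+x_{J'}$. As $W_J$ is a symmetric group, the restriction of $\chi$ to $W_J$ is an integral combination of the $\Ind_{W_I}^{W_J}1$ with $I\subset J$. Hence $\chi\,\theta(x_J)=\Ind_{W_J}^{D_n}(\chi|_{W_J})$ lies in the image of $\theta$. The same holds for $J'$. Choose $a\in\Sigma(D_n)$ with $\theta(a)=\chi\,\theta(x_J+x_{J'})$. By \eqref{solomon}, right multiplication by $a$, followed by $y^{-1}$, is the required endomorphism of $Q_n$.

\smallskip

\emph{The case $m\ge2$.} On the classes concerned, $\chi$ agrees with $\frac12\Ind_{D_n}^{B_n}\chi$. Restricted to $B_m\times B_{n-m}$, this function is a $k$-linear combination of products of irreducible characters. Now consider an irreducible character of some $B_j$, with characteristic $s_\kappa(\bx)s_\nu(\by)$. On the elements of type $(\alpha,\emptyset)$, it is the character of $\SG_j$ with characteristic $s_\kappa s_\nu$, evaluated at $\alpha$. On the elements of type $(\emptyset,\beta)$, it is the virtual character of $\SG_j$ with characteristic $(-1)^{|\nu|}s_\kappa s_{\nu'}$, evaluated at $\beta$; here $\nu'$ is the conjugate partition.

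So the value of $\chi$ on the type $(\alpha,\beta)$, for $|\beta|=m$, has the form $\sum_i\psi_i(\beta)\phi_i(\alpha)$, with $\psi_i\in k\Irr\SG_m$ and $\phi_i\in k\Irr\SG_{n-m}$. Lemmas \ref{negative}(b) and \ref{positive}(a) give endomorphisms of $L_m$ and $Q_{n-m}$ attached to $\psi_i$ and $\phi_i$. We induce the sum of their tensor products.

\smallskip

By Lemmas \ref{tensor} and \ref{positive}(b), the modules $P_n^m/P_n^{m+1}$ are projective. So the filtration $(P_n^m)_m$ splits. The direct sum of our endomorphisms is then an endomorphism of $P_n=kD_n$, that is, a right multiplication. Hence $\chi$ has a lift in $kD_n$.

Finally, the integers $q$ such that $q\chi$ has a lift in $\Z[1/2]D_n$ form an ideal of $\Z$. We have just shown that it contains an integer prime to $n!$. By Proposition \ref{flag}(b), applied to the ring $\Z[1/n!]$, it also contains a power of $n!$. So it contains $1$.
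\end{proof}

\subsection{Main result}\label{main}

\begin{thm}\label{existence}
Every irreducible finite Coxeter group has an isometric full descent algebra over the ring $k$ listed in the Introduction.
\end{thm}

\begin{proof}
Type $A$ is in \cite{So} and type $B$ in \cite{BH}. In these types the isometry also follows from Lemma \ref{automatic} below. Type $D$ follows from Propositions \ref{typeD} and \ref{flag}(a). The dihedral groups are treated in \S\ref{dihedral}.

In the six remaining cases, $k$ is a Dedekind domain containing $1/|W|$. Its fraction field $K$ is a splitting field for $W$ \cite[Theorem 6.3.8]{GP}. By Theorem \ref{rank8}, each $KW$-module $L_\lambda$ is a direct sum of submodules affording the characters $\Ind_{C_W(w)}^W\varphi_w$. Their dimensions are the sizes of the classes of shape $\lambda$. So any admissible filtration can be refined to a flag defined over $K$, and Proposition \ref{flag} applies.
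\end{proof}

\begin{rem}
In type $D$ and for these six groups, let $E\in\C\Sigma'$ be an idempotent lifting the characteristic function of the class of $w$. By construction, $\C WE$ affords $\Ind_{C_W(w)}^W\varphi_w$. This is an analogue of the theorem of Douglass and Tomlin \cite{DT} for the Mantaci--Reutenauer algebra.
\end{rem}

\section{Obstructions over the integers}\label{obstructions}

In this section, $(\Sigma',\theta')$ is an arbitrary full descent algebra of $W$ over $\Z$ or over the localization $\Z_{(2)}$. It is not assumed to be isometric, nor to come from a flag. Note that one over $\Z$ gives one over $\Z_{(2)}$.

\subsection{Characters attached to the classes}
Extend $\theta'$ to $\C\Sigma'$. Since its kernel is nilpotent, the characteristic function of each class $C$ is the image of a nonzero idempotent $E_C\in\C\Sigma'$. Let $\chi_C$ be the character of $\C WE_C$. For $a\in\C\Sigma'$, the element $a-\sum_C\theta'(a)(C)E_C$ is nilpotent. Left and right multiplications commute, so for all $w\in W$,
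\begin{equation}\label{trace}
\tr(z\mapsto wza,\ \C W)=\sum_C\theta'(a)(C)\,\chi_C(w).
\end{equation}
Taking $a=E_\lambda$, we see that
\begin{equation}\label{sumshape}
L_\lambda\text{ has character }\sum_{C\text{ of shape }\lambda}\chi_C.
\end{equation}

For $\sigma\in W$ of odd order, let $U(\sigma)$ be the set of elements whose $2'$-part is conjugate to a generator of $\langle\sigma\rangle$.

\begin{lem}\label{section}
The characteristic function of $U=U(\sigma)$ is the image of a nonzero idempotent $E_U\in\Z_{(2)}\Sigma'$. On any $2$-subgroup of $W$, the character $\sum_{C\subset U}\chi_C$ is a nonzero multiple of the regular character.
\end{lem}

\begin{proof}
On a nilpotent subgroup $H$, this function is inflated from a Galois-invariant integer-valued class function on the odd part of $H$. So its product with the odd part of $|W|$ restricts to a virtual character of $H$. By Brauer's characterization of characters, the function lies in $\Z_{(2)}\Irr W$. It lifts to an idempotent because $\Ker\theta'$ is nilpotent. The module $\Z_{(2)}WE_U$ is projective, hence free over any $2$-subgroup. Its character is given by \eqref{trace}.
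\end{proof}

\begin{lem}\label{automatic}
Assume that $\Sigma'$ is a full descent algebra over $\Z$.
\begin{itemize}
\item[(a)] Let $N$ be a normal subgroup of $W$, and let $d_C$ be the dimension of the space of $N$-fixed vectors in $\C WE_C$. Then $\psi_N:C\mapsto|N|d_C/|C|$ is a virtual character.
\item[(b)] We have $\chi_C(1)=|C|$ for every $C$, and $\Sigma'$ is isometric.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $a=\sum a_ww\in\Sigma'$. Summing \eqref{trace} over $w\in N$ gives
\[
\langle\psi_N,\theta'(a)\rangle=\sum_{w\in N}a_w\in\Z.
\]
Since $\theta'$ is onto, (a) follows.

(b) Take $N=1$. The values of $\psi_1$ are positive rational numbers and algebraic integers, hence positive integers. Their mean is $\langle\psi_1,1\rangle=1$. So $\psi_1=1$, and the displayed formula becomes $\tau(a)=\langle1,\theta'(a)\rangle$.
\end{proof}

\subsection{Groups containing $-1$}
Let $\varepsilon$ be the sign character. The longest element $w_0=\sum_I(-1)^{|I|}x_I$ lies in $\Sigma(W)$, and $\theta(w_0)=\varepsilon$ \cite{So}.

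\begin{prop}\label{central}
Assume that $w_0\ne1$ is central, and that $C_W(\sigma)\subset\Ker\varepsilon$ for some $\sigma$ of odd order. Then $W$ has no full descent algebra over $\Z_{(2)}$.
\end{prop}

\begin{proof}
Every element of $U=U(\sigma)$ is conjugate into $C_W(\sigma)$, so $\varepsilon=1$ on $U$. Hence $b=E_U(1-w_0)$ lies in $\Ker\theta'$ and is nilpotent. Since $b^2=2b$, we get $b=0$. So $E_U=a(1+w_0)$ for some $a\in\Z_{(2)}W$. Then $E_U=E_U^2=2a^2(1+w_0)$. An idempotent of $\Z_{(2)}W$ which is divisible by $2$ is zero, and this contradicts Lemma \ref{section}.
\end{proof}

\begin{exa}\label{examples}
In $D_n$ with $n\ge4$ even, let $\sigma$ be a positive $(n-1)$-cycle. Its centralizer is $\langle\sigma\rangle\times\{\pm1\}$, so the proposition applies.

It also applies when $-1\in W$ and some $\sigma$ of odd order has $V^\sigma=0$. Indeed, $C_W(\sigma)$ then preserves a complex structure on $V$, so its elements have determinant $1$. In $I_2(m)$, with $m$ even and not a power of $2$, take a nontrivial rotation of odd order. In $E_8$, $F_4$ and $H_4$, the prime $3$ divides the Coxeter number $h$ and none of the exponents. So the $(h/3)$-th power of a Coxeter element will do.
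\end{exa}

\subsection{Type $D_n$ with $n$ odd}
Let $n$ be odd and let $N=\{\pm1\}^n\cap D_n$. The characters of $N$ are the $\epsilon_J$ with $|J|$ even, and these are pairwise distinct. Consider a shape $\lambda$ of type $(m,\alpha)\neq(0,(n))$ with $\ell(\alpha)$ odd. By \eqref{type}, Theorem \ref{induced}(a) and Remark \ref{parity}(b), every term of $\ch L_\lambda$ has a degree in $\bx$ which is odd and at least $3$. Therefore, for such a shape and for $|J|$ even,
\begin{equation}\label{weights}
\epsilon_J\text{ occurs in }L_\lambda\text{ only if }|J|\le n-3.
\end{equation}

\begin{prop}\label{odd}
If $n\ge9$ is odd, $D_n$ has no full descent algebra over $\Z_{(2)}$. If $n=5$ or $7$, it has none over $\Z$.
\end{prop}

\begin{proof}
Let $n\ge9$, and let $\sigma$ have type $((n-4,3,1),\emptyset)$. Its cycles have distinct odd lengths. So the $2$-elements of its centralizer just change the signs on some of these cycles. Hence every element of $U(\sigma)$ has either three positive cycles, or one positive cycle and two negative ones. By \eqref{sumshape} and \eqref{weights}, no $\epsilon_J$ with $|J|=n-1$ occurs in $\sum_{C\subset U(\sigma)}\chi_C$. This contradicts Lemma \ref{section}.

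\smallskip

Now let $n=p+2$ with $p=3$ or $5$, and suppose that $\Sigma'$ is defined over $\Z$. We compute $\psi_N$ on the class $C_1$ of type $((1),(p,1))$ and on the class $C_2$ of type $((1),(1^{n-1}))$.

Let $\sigma$ have type $((p,1,1),\emptyset)$. Then $U=U(\sigma)$ is the inverse image in $D_n$ of the set of permutations of cycle type $(p,1,1)$ or $(p,2)$. So $|U|=|N|\,n!/p$. By Lemmas \ref{section} and \ref{automatic}(b),
\[
\sum_{C\subset U}d_C=n!/p.
\]
The set $U$ contains $C_1$, and also the classes of types $((p,1,1),\emptyset)$ and $((p),(1,1))$. Each of the last two is the only class of its shape. By \eqref{sumshape}, their characters $\chi_C$ are the restrictions to $D_n$ of the characters with characteristics $f_p\,h_2[f_1]$ and $f_p\,e_2[f_1]$. The $N$-fixed parts are obtained by putting $\by=0$, and each has dimension $\binom n2(p-1)!=n!/(2p)$. These two classes exhaust the sum. So $d_{C_1}=0$ and $\psi_N(C_1)=0$.

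Next, $\chi_{C_2}(1)=|C_2|=n$. By \eqref{weights}, a nontrivial character $\epsilon_J$ occurring in $\chi_{C_2}$ would have $2\le|J|\le n-3$. It would then have $\binom n{|J|}>n$ conjugates, which is impossible. So $d_{C_2}=n$ and $\psi_N(C_2)=|N|=2^{n-1}$.

But the $p$-th power of an element of $C_1$ lies in $C_2$. Since $\psi_N$ is an integer-valued virtual character, $\psi_N(C_1)\equiv\psi_N(C_2)\pmod p$. This is a contradiction.
\end{proof}

Example \ref{examples} and Proposition \ref{odd} prove part (b) of the theorem of the Introduction. Together with Theorem \ref{existence}, they also give an exact criterion.

\begin{cor}
Let $k$ be a subring of $\Q$. Let $W$ be of type $D_n$ with $n\ge4$ and $n\ne5,7$, or of type $I_2(m)$ with $m$ even and not a power of $2$. Then $W$ has a full descent algebra over $k$ if and only if $1/2\in k$.
\end{cor}

\section{The case of dihedral groups}\label{dihedral}

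Let $S=\{s,t\}$, and let $r=st$ have order $m\ge3$. Let $\chi_j$ be the character which vanishes on reflections and satisfies $\chi_j(r^i)=2\cos(2\pi ij/m)$. Then $\chi_0=1+\varepsilon$ and $\chi_1\chi_j=\chi_{j-1}+\chi_{j+1}$. If $m$ is even, there are two more linear characters. Their sum is $\chi_{m/2}$ and their difference is $\pm\theta(x_{\{s\}}-x_{\{t\}})$.

So $k\Irr W$ is generated as a $k$-algebra by $\chi_1$ and the image of $\theta$, where $k=\Z$ for $m$ odd and $k=\Z[1/2]$ for $m$ even. By Proposition \ref{flag}(a), it is enough to find a flag for which $\chi_1$ has a lift in $kW$.

Order the shapes by increasing dimension. The bottom layer $L(0)$ has dimension $m-1$, and its classes are those of the $r^i$ with $1\le i\le m/2$. Each other layer carries a single class, and its dimension is the size of that class. It remains to refine $L(0)$.

\medskip

\noindent{\it The case where $m$ is odd.} The other layers afford $\Ind_{\langle s\rangle}^W\varepsilon$ and $1$. Subtracting these from the regular character, we find that $L(0)$ affords $\chi_1+\dots+\chi_{(m-1)/2}$. We attach the summand $\chi_i$ to the class of $r^i$. The central element $r+r^{-1}$ acts on this summand by $\chi_i(r)=\chi_1(r^i)$. Moreover, $\theta(x_{\{s\}})$ takes the values $0$, $1$ and $m$ on the nontrivial rotations, the reflections and the identity respectively. Therefore $\chi_1$ is lifted by
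\[
(1-x_{\{s\}})(r+r^{-1})+x_\emptyset\ \in\ \Z W.
\]

\medskip

\noindent{\it The case where $m$ is even.} Put $E=(1+w_0)/2$. Since $\theta(w_0)=\varepsilon$, this central idempotent acts by $1$ on the top and bottom layers, and by $0$ on the two others. So $L(0)$ consists of the elements of $\C WE$ of augmentation zero.

On $\C WE$, right multiplication by $s+t$ is the adjacency operator of the Cayley graph of $W/\langle w_0\rangle$, which is a cycle of length $m$. Its eigenvalues on $L(0)$ are therefore the numbers $\chi_1(r^i)$ with $1\le i\le m/2$. The multiplicity of $\chi_1(r^i)$ is the size of the class of $r^i$. We refine $L(0)$ by the eigenspaces, which are left ideals. Then $\chi_1$ is lifted by
\[
\tfrac12(1+w_0)(s+t)\ \in\ \Z[1/2]W.
\]
This completes the proof of Theorem \ref{existence}.

\end{document}
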